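\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\D}{\Delta}
\newcommand{\hd}{\widehat\Delta}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\hr}{{\mathsf h}}
\newcommand{\cb}{{\mathrm{cb}}}
\newcommand{\sa}{{\mathrm{sa}}}
\newcommand{\Ad}{\operatorname{Ad}}
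\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dq}{\operatorname{dist}_q}
\newcommand{\dop}{\operatorname{dist}_{\mathrm{op}}}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier truncations beyond coamenability]
{Convergence of Fourier truncations \\ beyond coamenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58B32; Secondary 46L87, 58B34, 46L07}
\keywords{truncation, compact quantum group, weak amenability,
hyperbolic group, quantum Gromov--Hausdorff distance}

\begin{abstract}
Rieffel proved that the Fourier truncations of an ergodic action of a
coamenable compact matrix quantum group converge for quantum
Gromov--Hausdorff distance. We determine the quantum groups for which
such a theorem holds. The truncations converge for all actions and all
invariant Lip-norms exactly when the quantum group is coamenable. They
converge for all Lip-norms coming from equivariant spectral triples
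exactly when the dual quantum group has Cowling--Haagerup constant $1$.
The actions need not be ergodic, and convergence holds for operator
Gromov--Hausdorff distance. The results apply to free groups with
Connes' word-length metric, to the free orthogonal quantum groups, and
to every hyperbolic group with a snowflaked word length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connes and van Suijlekom \cite{CvS} attached to the circle two families
of finite-dimensional operator systems, the Toeplitz systems and the
Fej\'er--Riesz systems. Both families converge to $C(S^1)$ for quantum
Gromov--Hausdorff distance \cite{vS}. Rieffel \cite[Theorem 6.1]{RF}
extended the result for the second family to an ergodic action of a
coamenable compact matrix quantum group $(\cA,\D)$ on a unital
C*-algebra $\cB$. He gives $\cB$ the invariant Lip-norm that Li
\cite{Li} induces from a regular right-invariant Lip-norm on $\cA$, and
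shows that the Fourier truncations $\cB_n$, which are finite sums of
isotypic components, converge to $\cB$.

Since then, truncations of Toeplitz type have been treated for compact
groups \cite{GEvS}, for groups of polynomial growth \cite{Toy} and for
compact quantum groups \cite{Lei,PW,Pe}, and smoothings of ergodic
actions have been treated in \cite{CGH}. The quantum groups in all of
these papers are coamenable. As Rieffel points out in
\cite[Example 7.2]{RF}, this hypothesis excludes the non-amenable
groups, although the hyperbolic ones carry natural quantum metrics
\cite{OR}.

In this paper we find the exact hypothesis. It depends on the class of
Lip-norms that one allows. Here is an informal version of our main
theorem, in which $\Lambda\in[1,\infty]$ is the Cowling--Haagerup
constant of the discrete dual of $(\cA,\D)$. The terms are defined in
Sections \ref{secqg}--\ref{seclim}.

\begin{theorem}[Informal version of Theorem \ref{main}]
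Let $(\cA,\D)$ be a separable compact quantum group.
\begin{enumerate}
\item For any action on a unital C*-algebra $\cB$ and any invariant
Lip-norm $L$, the Fourier truncations converge for operator
Gromov--Hausdorff distance to $(\cB,L^\circ)$, for a canonical Lip-norm
$L^\circ\geq L$.
\item They converge to $(\cB,L)$ for all actions and all invariant
Lip-norms if and only if $(\cA,\D)$ is coamenable.
\item They converge to $(\cB,L)$ for all actions and all Lip-norms
coming from equivariant spectral triples if and only if $\Lambda=1$.
\item For the latter Lip-norms $L^\circ\leq\Lambda L$, and the constant
$\Lambda$ is optimal for every $(\cA,\D)$.
\end{enumerate}
\end{theorem}

One direction of (2) frees Rieffel's theorem from the assumptions that
the action is ergodic, that the Lip-norm is induced and that $\cA$ is
finitely generated. It also gives the stronger mode of convergence that
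he expected \cite[Section 6]{RF}. The other direction shows that his
theorem fails for the universal form of \emph{every} non-coamenable
compact matrix quantum group. Part (3) shows that for Dirac-type
metrics the right hypothesis is much weaker than coamenability.

Section \ref{secex} contains examples. They include free groups and
surface groups with Connes' word-length metric, and the quantum groups
$O_N^+$. A further argument covers every hyperbolic group, including
those with property (T), when the word length $\ell$ is replaced by
$\ell^\beta$ with $5/6<\beta<1$. We do not settle the case $\beta=1$
for hyperbolic groups with $\Lambda>1$; see Question \ref{quest}.

Smoothing by finitely supported states, which we use in the coamenable
case, comes from \cite{Li,RF}. The comparison of a Lip-norm with its
restriction to a coordinate algebra was studied for the Podle\'s sphere
and for $SU_q(2)$ in \cite{AKK,KK}. Completely bounded multipliers have
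been used to find cores for gradients on group algebras \cite{ArK}, and
to decide when a length function gives a quantum metric \cite{Au}. As
far as we know, the two converses, the optimal constant and the result
on snowflaked word lengths have no counterpart in earlier work.

\section{Preliminaries about compact quantum groups and multipliers}
\label{secqg}

For the standard facts below see \cite{NT,DC}. Throughout, $(\cA,\D)$
is a compact quantum group with $\cA$ separable, and $\hr$ is its Haar
state. Let $\hd$ be the countable set of classes of irreducible unitary
corepresentations. For $\g\in\hd$ fix a representative
$u^\g=(u^\g_{jk})$, of size $n_\g$. Let $\cA^\g$ be the span of its
entries and let $\g^c$ be the conjugate class. The direct sum $\cA_c$
of the $\cA^\g$ is a dense Hopf $*$-algebra, with counit $\ep$.

The universal and reduced completions of $\cA_c$ are related to $\cA$
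by quotient maps $\cA_u\to\cA\to\cA_r$. These give isometric inclusions
$\cA_r'\subseteq\cA'\subseteq\cA_u'$ of the dual spaces. The quantum
group is \emph{coamenable} if $\ep$ is bounded for the norm of $\cA_r$.
In that case the three algebras coincide \cite{BMT}.

Let $\cD$ be the space of all linear functionals on $\cA_c$, with the
product $\mu*\nu=(\mu\otimes\nu)\D$ and the topology of pointwise
convergence. The map $\mu\mapsto(\mu(u^\g))_\g$ identifies $\cD$ with
$\prod_\g M_{n_\g}$. Let $\cD_f$ be the ideal of \emph{finitely
supported} functionals, those vanishing on all but finitely many
$\cA^\g$. By the orthogonality relations these are the functionals
$\hr(c\,\cdot)$ with $c\in\cA_c$, so $\cD_f\subseteq\cA_r'$. For finite
$F\subseteq\hd$ let $\ep_F\in\cD_f$ agree with $\ep$ on $\cA^\g$ for
$\g\in F$ and vanish on the other $\cA^\g$. It is a central idempotent.
We write $\ep_\g$ for $\ep_{\{\g\}}$; for the trivial class this is
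$\hr$. Put $\bar\mu(a)=\overline{\mu(a^*)}$, and call $\mu$
\emph{hermitian} if $\bar\mu=\mu$.

Let $U\in B(\cH)\otimes\cA_c$ be a unitary corepresentation on a
finite-dimensional Hilbert space, and put $\Ad_U(y)=U(y\otimes1)U^*$.
Then $\cH$ and $B(\cH)$ are comodules. So they are left $\cD$-modules,
with
\[
\mu*\xi=(I\otimes\mu)(U)\xi,\qquad \mu*y=(I\otimes\mu)\Ad_U(y),
\]
and $\ep_F$ acts on them as the identity for large $F$. Linear maps
between finite-dimensional comodules are comodule maps exactly when they
commute with $\cD$. Since $\Ad_U(y)U=U(y\otimes1)$, the evaluation map
$B(\cH)\otimes\cH\to\cH$ is a comodule map. A general unitary
corepresentation is an orthogonal sum of finite-dimensional ones. The
regular corepresentation $U_r$ on $L^2=L^2(\cA_c,\hr)$ satisfies
$\Ad_{U_r}(a)=\D(a)$ for $a\in\cA_c$.

For $\om\in\cD_f$ let $M_\om=(I\otimes\om)\D$, acting on $\cA_r$, and
write $\|\om\|_\cb$ for the completely bounded norm of $M_\om$.

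\begin{definition}
The \emph{Cowling--Haagerup constant} $\Lambda\in[1,\infty]$ is the
infimum of the numbers $C$ for which there is a sequence $\om_j\to\ep$
in $\cD_f$ with $\|\om_j\|_\cb\leq C$.
\end{definition}

This is the usual constant of the discrete dual \cite{CH,Fr}. Since
$\|\bar\om\|_\cb=\|\om\|_\cb$, the $\om_j$ may be taken hermitian.

\begin{lemma}\label{lemcb}
Let $\om\in\cD_f$, and let $y$ range over the unit balls of the spaces
$B(\cH)$, for all finite-dimensional unitary corepresentations. Then
\[
\|\om\|_\cb=\sup_y\|\om*y\|,\qquad
\|M_\om|_{\ker\hr}\|_\cb\leq\sup\{\|\om*y\|:\hr*y=0\}.
\]
\end{lemma}

\begin{proof}
The map $\Ad_U:B(\cH)\to B(\cH)\otimes\cA_r$ is isometric, and
$\Ad_U(\om*y)=(I\otimes M_\om)\Ad_U(y)$. Thus
$\|\om*y\|\leq\|\om\|_\cb\|y\|$.

Now let $x$ be in the unit ball of $M_k\otimes\cA_r$, acting on
$\bC^k\otimes L^2$ with the corepresentation $1\otimes U_r$. Let $P_F$
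project onto the invariant subspace
$\bC^k\otimes\bigoplus_{\g\in F}\cA^\g$, and put $y=P_FxP_F$. Then
$\om*y=P_F(I\otimes M_\om)(x)P_F$, whose norm tends to
$\|(I\otimes M_\om)(x)\|$ as $F$ increases. The same formula shows that
$\hr*y=0$ if the entries of $x$ lie in $\ker\hr$.
\end{proof}

Lip-norms vanish on constants, so we will need to know that the
constants can be ignored when testing whether $\Lambda=1$.

\begin{lemma}\label{lemconst}
Suppose that $\om_j\in\cD_f$, that $\om_j\to\ep$, and that
$\|M_{\om_j}|_{\ker\hr}\|_\cb\leq1$. Then $\Lambda=1$.
\end{lemma}

\begin{proof}
If $\hd$ is finite then $\ep\in\cD_f$ and the claim is clear. Otherwise
choose non-trivial classes $\g,\g'$ with $\g'\neq\g^c$. Put
$u=u^\g_{13}$ and $v=u^{\g'}_{23}$ in
$M_{n_\g}\otimes M_{n_{\g'}}\otimes\cA_r$. The unitaries $u$, $v$ and
$uv$ all have their entries in $\cA_c\cap\ker\hr$.

By Wittstock's extension theorem and the factorization of completely
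bounded maps \cite[Chapter 8]{Pa}, the map $M_{\om_j}|_{\ker\hr}$
extends to a map $\Phi_j=V_j^*\pi_j(\cdot)W_j:\cA_r\to B(L^2)$. Here
$\pi_j$ is a unital representation and $V_j,W_j$ are contractions. We
use the same letters for matrix amplifications, and write $\approx$
when a difference tends to $0$ in norm.

For $t\in\{u,v,uv\}$ we have $\Phi_j(t)\to t$, and
\[
(\pi_j(t)W_j-V_jt)^*(\pi_j(t)W_j-V_jt)
\leq2-2\operatorname{Re}\,(t^*\Phi_j(t)).
\]
So $\pi_j(t)W_j\approx V_jt$. It follows that
$\pi_j(u)V_jv\approx\pi_j(uv)W_j\approx V_juv$. Hence
$\pi_j(u)V_j\approx V_ju\approx\pi_j(u)W_j$, and so $V_j\approx W_j$.
Also $u\approx\Phi_j(u)\approx V_j^*V_ju$. Therefore
$\Phi_j(1)=V_j^*W_j\to1$. Since
\[
M_{\om_j}=\Phi_j+\hr(\cdot)\,(\om_j(1)1-\Phi_j(1)),
\]
we obtain $\limsup_j\|\om_j\|_\cb\leq1$.
\end{proof}

\section{Preliminaries about actions and quantum metrics}
\label{secact}

An \emph{action} on a unital C*-algebra $\cB$ is a unital
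$*$-homomorphism $\alpha:\cB\to\cB\otimes\cA$ such that
$(\alpha\otimes I)\alpha=(I\otimes\D)\alpha$ and
$\alpha(\cB)(1\otimes\cA)$ spans a dense subspace. We assume neither
injectivity nor ergodicity. The map $\D$ is an ergodic action on $\cA$,
and $\Ad_{U_r}$ is an ergodic action on $\cA_r$.

The formula $\mu*b=(I\otimes\mu)\alpha(b)$ makes $\cB$ a left
$\cA'$-module. For $a\in\cA$ we also write $a*\mu=(\mu\otimes I)\D(a)$.
The spaces $\cB^F=\ep_F*\cB$ are closed, and their union $\cB_c$ is
dense \cite{Po}. If $\om\in\cD_f$ then $\om*\cB\subseteq\cB_c$. If
$\mu_j\in\cA'$ and $\mu_j\to\ep$ in $\cD$, then $\mu_j*b\to b$ for
$b\in\cB_c$, because $\mu_j*\ep_F\to\ep_F$ in a finite-dimensional
space.

Fix an increasing sequence of finite sets $F_n$ with union $\hd$, each
closed under conjugation and containing the trivial class. The operator
systems $\cB_n=\cB^{F_n}$ are the \emph{Fourier truncations} of $\cB$.
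For a compact matrix quantum group, the truncations of \cite{RF} arise
when $F_n$ consists of the components of the $n$-th tensor power of a
fundamental corepresentation.

As in \cite{RGH,Ke}, we evaluate Lip-norms only on self-adjoint
elements. A \emph{Lip-norm} on an operator system $\cC$ is a lower
semicontinuous seminorm $L:\cC^\sa\to[0,\infty]$, with dense domain and
with kernel $\bR1$, such that
\[
d^L(\mu,\nu)=\sup\{|\mu(c)-\nu(c)|:L(c)\leq1\}
\]
metrizes the weak-$*$ topology of the state space $S(\cC)$. The last
condition holds exactly when the unit ball of $L$ is totally bounded
modulo $\bR1$ \cite[Theorem 1.8]{RM}. If a seminorm on all of $\cC$ is
wanted, one can use $\sup_\theta L(\operatorname{Re}(e^{i\theta}c))$.

\begin{definition}[\cite{Li}]
A Lip-norm $L$ on $\cB$ is \emph{invariant} if $L(\mu*b)\leq L(b)$ for
all $\mu\in S(\cA)$ and $b\in\cB^\sa$. It is \emph{regular} if it is
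finite on $\cB_c^\sa$. An invariant Lip-norm on $\cA$ is
\emph{bi-invariant} if also $L(a*\mu)\leq L(a)$.
\end{definition}

Let $L$ be invariant. The hermitian functional $\ep_{F_n}$ is a real
combination of two states, so it maps $\Dom L$ into itself. Hence
$\Dom L\cap\cB_n$ is dense in $\cB_n^\sa$, and the restriction $L_n$ of
$L$ to $\cB_n$ is a Lip-norm.

Lip-norms defined by differentiation usually have a stronger property.

\begin{definition}
A seminorm $L$ on $\cB^\sa$ is \emph{covariant} if
$L(b)=\sup_i\|\partial_i b\|$ for a family of bounded linear maps
$\partial_i:\cB\to B(\cH_i)$. Here each $\cH_i$ carries a
finite-dimensional unitary corepresentation, and
$\partial_i(\mu*b)=\mu*\partial_i b$ for all $\mu\in\cA'$.
\end{definition}

States act contractively on $B(\cH_i)$, so covariant Lip-norms are
invariant. By Lemma \ref{lemcb}, a covariant seminorm satisfies
\begin{equation}\label{eqcov}
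L(\om*b)\leq\|\om\|_\cb L(b)\qquad\text{for hermitian }\om\in\cD_f.
\end{equation}

An \emph{equivariant spectral triple} $(\pi,U,D)$ for $\cB$ consists of
a unital representation $\pi$, a unitary corepresentation $U$ and a
self-adjoint operator $D$ with compact resolvent, all on one Hilbert
space $\cH$. We require that
$(\pi\otimes I)\alpha(b)=U(\pi(b)\otimes1)U^*$, that the eigenspaces of
$D$ be $U$-invariant, and that $L_D(b)=\|[D,\pi(b)]\|$ have dense
domain. Here $L_D(b)=\infty$ unless $\pi(b)$ preserves $\Dom D$ and the
commutator is bounded.

Let $P_m$ be the spectral projection of $D$ for $[-m,m]$. The union of
the spaces $P_m\cH$ is a core for $D$, and so
\[
L_D(b)=\sup_m\|[DP_m,P_m\pi(b)P_m]\|.
\]
Thus $L_D$ is covariant.

\section{The limit of the truncations}
\label{seclim}

Let $\cC_1,\cC_2$ be operator systems with Lip-norms. A Lip-norm $N$ on
$\cC_1\oplus\cC_2$ is \emph{admissible} if its quotients are the two
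given Lip-norms. On the unital completely positive maps from
$\cC_1\oplus\cC_2$ to $M_k$ it defines the metric
$\sup\{\|\phi(x)-\psi(x)\|:N(x)\leq1\}$. Let $H_k(N)$ be the Hausdorff
distance between the maps that factor through $\cC_1$ and those that
factor through $\cC_2$. Then
\[
\dq=\inf_N H_1(N),\qquad \dop=\inf_N\sup_k H_k(N).
\]
The first is the quantum Gromov--Hausdorff distance of \cite{RGH}. The
second is Kerr's complete distance \cite{Ke}, also called operator
Gromov--Hausdorff distance \cite{KL}. Clearly $\dop\geq\dq$, and $\dq$
dominates the Gromov--Hausdorff distance between the state spaces.

Let $L$ be an invariant Lip-norm on $\cB$, with unit ball $K$. Let
$K^\circ$ be the norm closure of $K\cap\cB_c$, and let $L^\circ$ be the
Minkowski functional of $K^\circ$. Thus, for $C>0$,
\begin{equation}\label{eqcore}
L^\circ(b)\leq C\iff
b=\lim b_j\text{ for some }b_j\in\cB_c^\sa\text{ with }L(b_j)\leq C.
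\end{equation}
Since $K\cap\cB_c\subseteq K^\circ\subseteq K$, we see that $L^\circ$
is a Lip-norm, that $L\leq L^\circ$, and that the two agree on $\cB_c$.

\begin{proposition}\label{prolim}
The truncations $(\cB_n,L_n)$ converge to $(\cB,L^\circ)$ for $\dop$.
Moreover, the following are equivalent:
\begin{enumerate}
\item $L^\circ=L$;
\item $(\cB_n,L_n)\to(\cB,L)$ for $\dop$;
\item $(\cB_n,L_n)\to(\cB,L)$ for $\dq$;
\item $(S(\cB_n),d^{L_n})\to(S(\cB),d^L)$ for Gromov--Hausdorff
distance.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is a variant of \cite[Proposition 8.5]{RGH} and
\cite[Proposition 5.19]{Lei}. Let $\delta>0$. By total boundedness,
some finite subset of $K\cap\cB_c$ is $\delta$-dense in $K^\circ$
modulo $\bR1$. So for large $n$ every element of $K^\circ$ is within
$\delta$ of an element of $K\cap\cB_n$. Consequently
\[
N(b,c)=\max\{L^\circ(b),\,L_n(c),\,\delta^{-1}\|b-c\|\}
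\]
has quotients $L^\circ$ and $L_n$, and it is admissible by
\cite[Theorem 5.2]{RGH}. A unital completely positive map $\cB\to M_k$
is within $\delta$ of its restriction to $\cB_n$. By Arveson's
extension theorem, every such map on $\cB_n$ is a restriction. So
$H_k(N)\leq\delta$ for all $k$.

It is now clear that
(1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). Assume (4). By
uniqueness of limits, $(S(\cB),d^L)$ is isometric to
$(S(\cB),d^{L^\circ})$. The identity map from the first space to the
second is non-expanding. A non-expanding surjection of a compact metric
space onto itself is an isometry \cite[Theorem 1.6.15]{BBI}. Hence
$d^L=d^{L^\circ}$.

Suppose that $b\in K\setminus K^\circ$. Choose a bounded real
functional $f$ with $f(b)>\sup f(K^\circ)$. As
$\bR1\subseteq K^\circ$, we have $f(1)=0$. So $f$ is a positive
multiple of a difference $\mu-\nu$ of states. Then
$d^L(\mu,\nu)>d^{L^\circ}(\mu,\nu)$, a contradiction.
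\end{proof}

\section{Invariant Lip-norms}
\label{secinv}

\begin{proposition}\label{proam}
If $(\cA,\D)$ is coamenable, then $L^\circ=L$ for every action and
every invariant Lip-norm $L$.
\end{proposition}

\begin{proof}
The vector states of $\cA=\cA_r$ given by unit vectors of
$\cA_c\subseteq L^2$ are finitely supported
\cite[Proposition 2.2]{RF}. Their convex hull is weak-$*$ dense in
$S(\cA_r)$. So there are states $\om_j\in\cD_f$ with $\om_j\to\ep$. The
contractions $b\mapsto\om_j*b$ converge to the identity on $\cB_c$, and
hence on $\cB$. They take values in $\cB_c$ and do not increase $L$.
Now apply \eqref{eqcore}.
\end{proof}

For the converse we use a weighted Fourier transform. Fix weights
$w_\g>0$ with $w_\g=w_{\g^c}$ and $\sum w_\g n_\g^2<\infty$, giving
weight $1$ to the trivial class. The characters
$\chi_\g=\sum_j u^\g_{jj}$ satisfy $\chi_\g^*=\chi_{\g^c}$ and
\[
\mu*\chi_\g=\sum_{j,k}\mu(u^\g_{kj})u^\g_{jk}=\chi_\g*\mu
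\qquad(\mu\in\cD).
\]
So for $a$ in $\cA$, or in $\cA_r$, there is a unique $\hat a\in\cD$
such that
\begin{equation}\label{eqhat}
\ep_\g*a=w_\g\,\hat a*\chi_\g\qquad(\g\in\hd).
\end{equation}
The map $a\mapsto\hat a$ is linear and continuous. It sends $1$ to
$\hr$, sends self-adjoint elements to hermitian ones, and maps $\cA_c$
bijectively onto $\cD_f$. Also $\widehat{\mu*a}=\mu*\hat a$.

In the other direction, put
\[
\Theta(\mu)=\sum_\g w_\g\,\mu*\chi_\g\qquad(\mu\in\cA_u').
\]
Since $\|\mu*\chi_\g\|\leq n_\g^2\|\mu\|$, this series converges in
$\cA$ uniformly on bounded sets. So on bounded sets $\Theta$ is
continuous from the weak-$*$ topology to the norm topology. It sends
hermitian functionals to self-adjoint elements, and for $\nu\in\cA'$ we
have
\begin{equation}\label{eqtheta}
\widehat{\Theta(\mu)}=\mu,\qquad
\nu*\Theta(\mu)=\Theta(\nu*\mu),\qquad
\Theta(\mu)*\nu=\Theta(\mu*\nu).
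\end{equation}
Let $z=\Theta(\ep)=\sum w_\g\chi_\g$, so that $\hat z=\ep$.

\begin{proposition}\label{prononam}
If $(\cA,\D)$ is not coamenable, then there is a regular bi-invariant
Lip-norm $L$ on $\cA$ with $L(z)\leq1$ and $L^\circ(z)=\infty$.
\end{proposition}

\begin{proof}
Let $L$ be the Minkowski functional of
\[
K=\{\Theta(\mu)+t1:\ \mu\in\cA_u'\text{ hermitian},\
\|\mu\|\leq1,\ t\in\bR\}.
\]
This set is the sum of $\bR1$ and a compact symmetric convex set. For
$a\in\cA_c^\sa$ we have $a=\Theta(\hat a)$, so $L(a)<\infty$. Thus $L$
is a regular Lip-norm with unit ball $K$. It is bi-invariant by
\eqref{eqtheta}. Since $\ep$ is a state of $\cA_u$, we have
$L(z)\leq1$.

Suppose that $a_j\to z$, with $a_j\in\cA_c^\sa$ and $L(a_j)\leq C$.
Write $a_j=\Theta(\mu_j)+t_j1$ with $\|\mu_j\|\leq C$. Then
$\hat a_j=\mu_j+t_j\hr$. So $\mu_j$ is finitely supported. It therefore
lies in $\cA_r'$, where its norm is again at most $C$. The numbers
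$t_j=\hat a_j(1)-\mu_j(1)$ are bounded. Hence $(\hat a_j)$ is a bounded
sequence in $\cA_r'$ which converges to $\ep$ on $\cA_c$. This makes
$\ep$ bounded on $\cA_r$, contrary to the hypothesis.
\end{proof}

For the action $\D$, the seminorm induced from $L$ in \cite{Li,RF} is
$a\mapsto\sup_{\phi\in S(\cA)}L(a*\phi)$. If $\cA=\cA_u$ then
$\ep\in S(\cA)$, and so for our bi-invariant $L$ this is $L$ itself.
The counterexample then satisfies every hypothesis of
\cite[Theorem 6.1]{RF} other than coamenability, provided that $\cA$ is
a matrix quantum group.

\section{Covariant Lip-norms}
\label{seccov}

We begin with the positive results.

\begin{proposition}\label{prowa}
If $\Lambda<\infty$, then $L^\circ\leq\Lambda L$ for every action and
every covariant Lip-norm $L$.
\end{proposition}

\begin{proof}
Let $C>\Lambda$, and choose hermitian $\om_j\to\ep$ in $\cD_f$ with
$\|\om_j\|_\cb\leq C$. Suppose that $L(b)\leq1$, and put
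$b_j=\om_j*b\in\cB_c^\sa$. Then $L(b_j)\leq C$ by \eqref{eqcov}, so the
sequence $(b_j)$ is totally bounded modulo $\bR1$. The elements
$\hr*b_j=\om_j(1)\,\hr*b$ are bounded, so it is totally bounded in
$\cB$. Let $b'$ be the limit of a subsequence. Then
$L^\circ(b')\leq C$, and it remains to show that $b'=b$.

For every finite $F$ we have
$\ep_F*b'=\lim\om_j*(\ep_F*b)=\ep_F*b$. Let $\partial_i$ be one of the
maps defining $L$, and choose $F$ so that $\ep_F$ acts as the identity
on $B(\cH_i)$. Then
\[
\partial_i(b-b')=\partial_i(\ep_F*(b-b'))=0.
\]
Thus $L(b-b')=0$, and $b-b'$ is a scalar. It is zero because
$\hr*(b-b')=0$.
\end{proof}

In examples, the Lip-norm condition is usually checked only on $\cA_c$.
The next lemma shows that this is enough.

\begin{lemma}\label{lemmax}
Assume that $\Lambda<\infty$. Let $L$ be a covariant seminorm on
$\cA_r^\sa$ which is finite on $\cA_c^\sa$ and vanishes at $1$. If
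$\{a\in\cA_c^\sa:L(a)\leq1\}$ is totally bounded modulo $\bR1$, then
$L$ is a Lip-norm.
\end{lemma}

\begin{proof}
With $\om_j$ as above, the maps $M_{\om_j}$ are uniformly bounded. So
they converge to the identity on $\cA_r$. By \eqref{eqcov}, the unit
ball of $L$ lies in the closure of $\{a\in\cA_c^\sa:L(a)\leq C\}$.
\end{proof}

When the commutators are compact, the constant $\Lambda$ can be
removed.

\begin{proposition}\label{procpt}
Assume that $\Lambda<\infty$. Let $(\pi,U,D)$ be an equivariant
spectral triple such that $L_D$ is a Lip-norm and $[D,\pi(b)]$ is
compact for all $b\in\cB_c\cap\Dom L_D$. Then $L_D^\circ=L_D$.
\end{proposition}

\begin{proof}
Let $L_D(b)\leq1$ and $T=[D,\pi(b)]$. By Proposition \ref{prowa} there
are $b_j\to b$ in $\cB_c^\sa$ for which the compact operators
$T_j=[D,\pi(b_j)]$ are uniformly bounded. For each $m$ we have
$P_mT_jP_m\to P_mTP_m$. So $T_j-P_jTP_j$ is a bounded sequence of
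compact operators tending to $0$ in the weak operator topology. It
therefore tends to $0$ in the weak topology of the Banach space of
compact operators.

Let $\delta>0$. By Mazur's theorem, every tail of this sequence has a
convex combination of norm less than $\delta$. The corresponding convex
combinations $c$ of the $b_j$ satisfy $L_D(c)\leq1+\delta$, and they
converge to $b$. So $L_D^\circ(b)\leq1+\delta$.
\end{proof}

We turn to the converses. The first uses an ergodic action.

\begin{proposition}\label{proreg}
If $\Lambda>1$, then there is a regular covariant Lip-norm $L$ on
$\cA_r$ with $L^\circ\neq L$.
\end{proposition}

\begin{proof}
With $\hat a$ as in \eqref{eqhat} and $y$ as in Lemma \ref{lemcb}, put
\[
L(a)=\sup\{\|\hat a*y\|:\ \|y\|\leq1,\ \hr*y=0\}.
\]
Each map $a\mapsto\hat a*y$ is bounded and commutes with $\cA'$, so $L$
is covariant. We have $L(1)=0$ and $L(z)\leq1$. For $a\in\cA_c^\sa$ we
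have $L(a)\leq\|\hat a\|_\cb<\infty$.

Let $\g$ be non-trivial, and consider the sum of $u^\g$ and the trivial
corepresentation, on $\bC^{n_\g}\oplus\bC\Omega$ with $\|\Omega\|=1$.
For $\xi\in\bC^{n_\g}$ the rank-one operator
$y=|\xi\rangle\langle\Omega|$ satisfies
$\mu*y=|\mu(u^\g)\xi\rangle\langle\Omega|$. In particular $\hr*y=0$.
Hence $\|\hat a(u^\g)\|\leq L(a)$, and so
\[
\|\ep_\g*a\|\leq w_\g n_\g^2L(a).
\]
Thus, modulo constants, $\sum_\g\ep_\g*a$ converges uniformly on the
unit ball of $L$. Its sum is $a$, because $\hr$ is faithful on $\cA_r$.
So $L$ is a regular Lip-norm.

Suppose that $L^\circ(z)\leq1$. Choose $a_j\to z$ in $\cA_c^\sa$ with
$L(a_j)\leq1$. Then $\om_j=\hat a_j\to\ep$, and
$\|M_{\om_j}|_{\ker\hr}\|_\cb\leq1$ by Lemma \ref{lemcb}. Lemma
\ref{lemconst} gives $\Lambda=1$, a contradiction.
\end{proof}

The second converse builds the completely bounded norm into a Dirac
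operator, with no loss in the constant.

\begin{proposition}\label{prodirac}
There are an injective action on a unital C*-algebra $\cB$, an
equivariant spectral triple for which $L_D$ is a Lip-norm, and an
element $b_0\in\cB^\sa$, such that $L_D(b_0)\leq1$ and
$L_D^\circ(b_0)\geq\Lambda$.
\end{proposition}

\begin{proof}
\emph{The action.} Give each $M_{n_\g}$ the Hilbert--Schmidt norm, and
form the Hilbert space
\[
\cK=\bC\Omega\oplus\bigoplus_{\g\in\hd}M_{n_\g},\qquad\|\Omega\|=1.
\]
Let $U_0$ be the unitary corepresentation which fixes $\Omega$ and acts
by $u^\g$ on each column of $M_{n_\g}$. Thus
$(\mu*\xi)_\g=\mu(u^\g)\xi_\g$. Let $\cB$ be obtained by adjoining a
unit to the compact operators on $\cK$. The map $\Ad_{U_0}$ defines an
injective action on $\cB$. Since $\Omega$ is fixed, for compact $b$ we
have
\begin{equation}\label{eqomega}
(\om*b)\Omega=\om*(b\Omega)\qquad(\om\in\cD_f).
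\end{equation}

Let $W\geq1$ be an operator with compact inverse which fixes $\Omega$
and is a scalar on each $M_{n_\g}$. Choose $v_\g>0$ so small that the
vector $\zeta=(v_\g1_{n_\g})_\g$ satisfies $\|W\zeta\|\leq1$. For
$\xi\in\cK$ define $\mu_\xi\in\cD$ by
$\mu_\xi(u^\g)=v_\g^{-1}\xi_\g$. The map $\xi\mapsto\mu_\xi$ is linear
and continuous, and
\[
\mu_\Omega=0,\qquad\mu_\zeta=\ep,\qquad
\mu_{\om*\xi}=\om*\mu_\xi\quad(\om\in\cD_f).
\]

\emph{The Dirac operator.} There are countably many classes of
finite-dimensional corepresentations. So Lemma \ref{lemcb} provides a
sequence of them, $(\cH_m,U_m)$ for $m\geq1$, and operators
$y_m\in B(\cH_m)$ with $\|y_m\|<1$, such that
\begin{equation}\label{eqtests}
\|\om\|_\cb=\sup_m\|\om*y_m\|\qquad(\om\in\cD_f).
\end{equation}
Give $\cK_m=\cK\otimes\cH_m$ the corepresentation
$(U_0)_{13}(U_m)_{23}$. Define
\[
x_m:\cK_m\to\cH_m,\qquad x_m(\xi\otimes\eta)=(\mu_\xi*y_m)\eta.
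\]
This operator vanishes on $M_{n_\g}\otimes\cH_m$ for all but finitely
many $\g$. It is an intertwiner, because both $\xi\mapsto\mu_\xi*y_m$
and the evaluation map are comodule maps. Put
\[
\delta_m=(1-\|y_m\|^2)^{1/2},\qquad
X_m=(\delta_m^2W^2\otimes1+x_m^*x_m)^{1/2}.
\]
Then $X_m$ has compact inverse and invariant eigenspaces. Its domain is
that of $W\otimes1$, and on this domain
\begin{equation}\label{eqX}
\|X_m\theta\|^2=\delta_m^2\|(W\otimes1)\theta\|^2+\|x_m\theta\|^2.
\end{equation}

Let $\cH=\bigoplus_m(\cK_m\oplus\cK_m)$, with the direct sum
corepresentation $U$. For compact $b$ and $t\in\bC$ put
\[
\pi(b+t1)=\bigoplus_m\begin{pmatrix}b\otimes1+t&0\\0&t\end{pmatrix},
\qquad
D=\bigoplus_m\begin{pmatrix}m&X_m\\X_m&-m\end{pmatrix}.
\]
On the $m$-th summand $D^2$ consists of two copies of $m^2+X_m^2$. So
$D$ has compact resolvent. Its eigenspaces are invariant, and $U$
implements the action on $\pi(\cB)$. The $m$-th block of $[D,\pi(b)]$
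is off-diagonal, with entries $X_m(b\otimes1)$ and $-(b\otimes1)X_m$.
So for self-adjoint $b$ and real $t$,
\begin{equation}\label{eqLD}
L_D(b+t1)=\sup_m\|X_m(b\otimes1)\|.
\end{equation}
A term on the right is infinite when the range of $b\otimes1$ is not in
the domain of $X_m$.

\emph{$L_D$ is a Lip-norm.} If $\xi\in\cK$ has finitely many non-zero
components, then \eqref{eqtests} and \eqref{eqX} give
\[
\|X_m(|\xi\rangle\langle\xi'|\otimes1)\|^2
\leq(\|W\xi\|^2+\|\mu_\xi\|_\cb^2)\|\xi'\|^2
\]
for all $m$. So the domain of $L_D$ is dense. Suppose that $b$ is
compact and self-adjoint, with $L_D(b)\leq1$. Then
$\|b\|\leq\|Wb\|\leq1/\delta_1$. If $P$ is the finite-rank spectral
projection of $W$ for $[1,R]$, then
\[
\|b-PbP\|\leq2\|(1-P)b\|\leq2/(R\delta_1).
\]
So these $b$ form a totally bounded set, and $L_D$ is a Lip-norm.

\emph{The two estimates.} Let
$b_0=|\zeta\rangle\langle\Omega|+|\Omega\rangle\langle\zeta|$. Since
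$\zeta\perp\Omega$ and $\|\zeta\|\leq1$, for $\theta\in\cK_m$ we have
\[
(b_0\otimes1)\theta=\zeta\otimes\eta+\Omega\otimes\eta',
\qquad\|\eta\|^2+\|\eta'\|^2\leq\|\theta\|^2.
\]
The operator $x_m$ sends this vector to $y_m\eta$. So by \eqref{eqX},
\[
\|X_m(b_0\otimes1)\theta\|^2
\leq\delta_m^2(\|\eta\|^2+\|\eta'\|^2)+\|y_m\|^2\|\eta\|^2
\leq\|\theta\|^2.
\]
Thus $L_D(b_0)\leq1$.

Now let $b+t1\in\cB_c^\sa$, with $b$ compact. Then $b\in\cB_c$, so
$\mu_{b\Omega}\in\cD_f$ by \eqref{eqomega}. Evaluating \eqref{eqLD} on
the vectors $\Omega\otimes\eta$ gives
\[
L_D(b+t1)\geq\sup_m\|\mu_{b\Omega}*y_m\|=\|\mu_{b\Omega}\|_\cb.
\]
If such elements $b_j+t_j1$ converge to $b_0$, then
$b_j\Omega\to\zeta$, and so $\mu_{b_j\Omega}\to\ep$. By the definition
of $\Lambda$, it follows that $\sup_jL_D(b_j+t_j1)\geq\Lambda$. Hence
$L_D^\circ(b_0)\geq\Lambda$.
\end{proof}

\section{The main theorem: when truncations converge}
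\label{secmain}

By Proposition \ref{prolim}, convergence of $(\cB_n,L_n)$ to $(\cB,L)$
has the same meaning for $\dop$, for $\dq$ and for the state spaces,
and it does not depend on the sets $F_n$. When it holds we say that
\emph{the truncations converge for $L$}.

\begin{theorem}\label{main}
Let $(\cA,\D)$ be a separable compact quantum group, and let $\Lambda$
be the Cowling--Haagerup constant of its dual.
\begin{enumerate}
\item For every action on a unital C*-algebra $\cB$ and every invariant
Lip-norm $L$ on $\cB$, we have
$\dop((\cB_n,L_n),(\cB,L^\circ))\to0$.
\item The following are equivalent:
\begin{enumerate}
\item $(\cA,\D)$ is coamenable;
\item the truncations converge for every action and every invariant
Lip-norm;
\item the truncations of $\cA$ converge for every regular bi-invariant
Lip-norm.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\Lambda=1$;
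\item the truncations converge for every action and every covariant
Lip-norm;
\item the truncations converge for every action and every Lip-norm
$L_D$ given by an equivariant spectral triple;
\item the truncations of $\cA_r$ converge for every regular covariant
Lip-norm.
\end{enumerate}
\item If $\Lambda<\infty$, then $L\leq L^\circ\leq\Lambda L$ for every
covariant Lip-norm. Whether or not $\Lambda$ is finite, there is an
equivariant spectral triple for which $L_D$ is a Lip-norm and
$L_D^\circ\leq CL_D$ fails for every $C<\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Proposition \ref{prolim}, which also shows
that the truncations converge for $L$ exactly when $L^\circ=L$.

In (2), Proposition \ref{proam} gives (a)$\Rightarrow$(b). The
implication (b)$\Rightarrow$(c) is trivial, and Proposition
\ref{prononam} gives (c)$\Rightarrow$(a).

In (3), Proposition \ref{prowa} gives (a)$\Rightarrow$(b). Conditions
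(c) and (d) are special cases of (b). Each of them implies (a), by
Propositions \ref{prodirac} and \ref{proreg} respectively.

Part (4) combines Propositions \ref{prowa} and \ref{prodirac}.
\end{proof}

\section{Examples}
\label{secex}

\begin{example}
Let $\G$ be a finitely generated group with word length $\ell$, and let
$\cA=C^*_r(\G)$, so that $\cA_c=\bC\G$. Let $\cA_n$ consist of the
elements supported in the ball of radius $n$. For $0<\beta\leq1$ the
function $\ell^\beta$ is a length function. Let $D$ be multiplication
by $\ell^\beta$ on $\ell^2(\G)$, as in \cite{Co}. Together with the
regular representation and corepresentation, it forms an equivariant
spectral triple, and $L_D$ is finite on $\bC\G^\sa$. If $L_D$ is a
Lip-norm and $\Lambda=1$, then the truncations converge for $L_D$.
\end{example}

For hyperbolic groups we can say more. For $\beta=1$, the Lip-norm
property on $\bC\G$ in the next result is the theorem of Ozawa and
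Rieffel \cite{OR}. Our proof adapts their separation of near-diagonal
and far-diagonal blocks.

\begin{proposition}\label{prohyp}
Let $\G$ be a hyperbolic group, let $5/6<\beta\leq1$, and let
$D=\ell^\beta$. Then $L_D$ is a Lip-norm on $C^*_r(\G)$. The
truncations converge for $L_D$ if $\beta<1$, and also if $\beta=1$ and
$\Lambda=1$.
\end{proposition}

\begin{proof}
We write $C$ for constants depending only on $\G$, $\ell$ and $\beta$.
Let $Q_i$ and $E_i$ be the projections of $\ell^2(\G)$ onto the sphere
and the ball of radius $i$. For $a\in\bC\G$ let $a_k$ be the part of
$a$ supported on the sphere of radius $k$. We use two known facts.
\begin{itemize}
\item[(i)] $\|Q_ia_kQ_j\|\leq C\|a_k\|_2$ for all $i,j,k$
\cite[Proposition 4.3]{OR}.
\item[(ii)] The kernels $r^{\ell(xy^{-1})}$, for $0\leq r<1$, are
uniformly bounded Schur multipliers, and $\Lambda<\infty$
\cite[Theorem 1]{Oz}.
\end{itemize}
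As $Q_ia_kQ_j=0$ for $|i-j|>k$, fact (i) gives
$\|a_k\|\leq C(2k+1)\|a_k\|_2$. Hence $\|f\|\leq CR^{3/2}\|f\|_2$
whenever $f$ is supported in the ball of radius $R\geq1$.

By Lemma \ref{lemmax}, it suffices to prove total boundedness on
$\bC\G$. Let $a\in\bC\G$ be self-adjoint with $L_D(a)\leq1$. Applying
$[D,a]$ to $\delta_e$ gives $\sum_kk^{2\beta}\|a_k\|_2^2\leq1$. For an
integer $s\geq1$ put $M=2^s$, and consider the pointwise product
\[
b=b^{(s)}=(e^{-\ell/2M}-e^{-\ell/M})\,a.
\]
By (ii), $L_D(b)\leq C$. Since
$0\leq e^{-k/2M}-e^{-k/M}\leq(k/2M)e^{-k/2M}$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eqsum}
\sum_k\|b_k\|_2\leq CM^{1/2-\beta}.
\end{equation}

We first localize the norm of $b$. Let $b'=\sum_{k\leq s^2M}b_k$ and
$R=s^3M$. Then
\[
\|b-b'\|\leq C\sum_{k>s^2M}ke^{-k/2M}\leq C/M.
\]
The element $b'$ is self-adjoint, $(b')^s$ is supported in the ball of
radius $R$, and $(b')^s\delta_e=(E_Rb'E_R)^s\delta_e$. Therefore
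\[
\|b'\|^s=\|(b')^s\|\leq CR^{3/2}\|E_Rb'E_R\|^s.
\]
The numbers $(CR^{3/2})^{1/s}$ are bounded in $s$. So
\begin{equation}\label{eqloc}
\|b\|\leq C\|E_RbE_R\|+C/M.
\end{equation}

Let $N=\lceil M^{1/3}\rceil$, and split
$E_RbE_R=\sum_{i,j\leq R}Q_ibQ_j$ according to whether $|i-j|\leq N$.
By (i) and \eqref{eqsum}, the part with $|i-j|\leq N$ has norm at most
$CNM^{1/2-\beta}$. The other part is $\sum m_{ij}Q_iTQ_j$, where
$T=[D,b]$. Here $m_{ij}=(i^\beta-j^\beta)^{-1}$ if $i,j\leq R$ and
$|i-j|>N$, and $m_{ij}=0$ otherwise. For any vector $\xi$,
\[
\Big\|\sum_{i,j}m_{ij}Q_iTQ_j\xi\Big\|^2
\leq\|T\|^2\sum_{i,j}m_{ij}^2\|Q_j\xi\|^2
\leq CR^{2-2\beta}N^{-1}\|\xi\|^2,
\]
because $|i^\beta-j^\beta|\geq\beta R^{\beta-1}|i-j|$. Combining these
bounds with \eqref{eqloc} gives
\[
\|b^{(s)}\|\leq Cs\,2^{-(\beta-5/6)s}.
\]

This bound is summable in $s$, and
$a-e^{-\ell/2^t}a=\sum_{s\geq t}b^{(s)}$. So $e^{-\ell/2^t}a\to a$ as
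$t\to\infty$, uniformly in $a$. For fixed $t$ the elements
$e^{-\ell/2^t}a$ form a totally bounded set modulo constants, since
$\|a_k\|\leq C(2k+1)$ for $k\geq1$. Thus $L_D$ is a Lip-norm.

If $\Lambda=1$, Theorem \ref{main} gives convergence. Suppose that
$\beta<1$. For $g\in\G$ we have
\[
[D,\lambda_g]\delta_x=(\ell(gx)^\beta-\ell(x)^\beta)\,\delta_{gx},
\]
and the coefficient tends to $0$ as $x\to\infty$. So these commutators
are compact, and Propositions \ref{procpt} and \ref{prolim} give
convergence.
\end{proof}

We do not expect the bound $5/6$ to be optimal.

\begin{example}
The equality $\Lambda=1$ holds for lattices in $SO(n,1)$ and $SU(n,1)$
\cite{CH}, and for groups acting properly on finite-dimensional CAT(0)
cube complexes \cite{GH,Mi}. So for every hyperbolic group in these
classes, and every finite generating set, the truncations converge for
Connes' word-length seminorm. This includes free groups and hyperbolic
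surface groups. When such a group is non-amenable, Proposition
\ref{prononam} gives a regular bi-invariant Lip-norm on the same
C*-algebra for which the truncations do not converge.
\end{example}

\begin{example}
For $N\geq3$ the free orthogonal quantum group $O_N^+$ is not
coamenable \cite{Ba}, but it has $\Lambda=1$ \cite{Fr,DFY}. Its dual
has rapid decay \cite{Ve}. Let $D$ be the length operator on $L^2$. By
\cite{BVZ}, for large $k$ the norm of the $k$-fold commutator with $D$
has, on $\cA_c$, a unit ball that is totally bounded modulo constants.
This seminorm is the restriction of the covariant seminorm
\[
L(a)=\sup_m\|\operatorname{ad}_D^k(P_maP_m)\|
\]
on $\cA_r$. By Lemma \ref{lemmax} and Theorem \ref{main}, $L$ is a
Lip-norm and the truncations converge for it.
\end{example}

\begin{example}
A lattice $\G$ in $Sp(n,1)$, with $n\geq2$, has $\Lambda=2n-1$
\cite{CH}. So the limit of the truncations distorts any covariant
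metric by a factor of at most $2n-1$, and one equivariant spectral
triple attains this factor. For $SL_3(\bZ)$ we have $\Lambda=\infty$
\cite{Ha}. There is then an equivariant spectral triple for which $L_D$
and the limit Lip-norm $L_D^\circ$ are not even equivalent.
\end{example}

The action in Proposition \ref{prodirac} is not ergodic, and the
Lip-norm in Proposition \ref{proreg} is not constructed from a spectral
triple. The following question therefore remains.

\begin{question}\label{quest}
Can the truncations fail to converge for the Lip-norm of an equivariant
spectral triple when the action is ergodic? In particular, is
$L_D^\circ=L_D$ for $D=\ell$ on every hyperbolic group?
\end{question}

In the second case, our results give
$L_D\leq L_D^\circ\leq\Lambda L_D$ with $\Lambda<\infty$.

\end{document}
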